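\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$ \medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\D{\mathcal{E}}
\def\ind{\mathbf{1}}

\begin{document}

\title{\Large\bf Monotone censoring preserves rapid mixing in attractive spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Markov chain is censored to a set $A$ by rejecting every move that would leave $A$. For a general set this can destroy rapid mixing. Ding and Mossel showed that it does not when the chain is the random walk on the hypercube and $A$ is a large increasing set, and they raised the problem of obtaining the same conclusion for the ferromagnetic Ising model. Their argument and its later refinements rest on directed isoperimetric inequalities, which need not hold for a rapidly mixing interacting system. In this paper we solve the problem for all reversible attractive single-site dynamics, with no condition on the graph, the temperature or the external field. We prove that censoring to an increasing set of probability $a$ multiplies the relaxation time by at most $44\,a^{-1}\log(4/a)$, which is optimal up to the logarithm. We also prove that the logarithmic Sobolev bound on the mixing time of the original chain remains valid for the censored chain, up to a factor polynomial in $1/a$. For $a$ bounded below, this gives mixing in $O(n\log n)$ updates for the censored Ising dynamics on $\mathbb{Z}^d$ at every temperature above the critical one. Both results follow from one comparison inequality, which says that excursions outside an increasing set provide no shortcuts. Its proof uses the expected occupation time of the set and a positivity preserving semigroup on the edges of the state space.
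\end{abstract}

\section{Introduction}\label{sec:intro}

Glauber dynamics is the standard model for the relaxation of a spin system, and also the standard way of sampling from its Gibbs measure $\mu$. Its rate of convergence is now known for many systems (see \cite{LP}). Much of this knowledge concerns \emph{attractive} systems, such as the ferromagnetic Ising model, whose dynamics preserves the natural partial order on configurations.

One is often interested in the measure $\mu$ conditioned on an event $A$. The natural dynamics for this measure is the \emph{censored} one, which runs the original chain and rejects all moves that lead out of $A$. (This differs from the censoring of Peres and Winkler \cite{PW}, where the omitted updates do not depend on the state.) Even when $\mu(A)$ is close to $1$, the censored chain can be slow or reducible. The situation should be better if $A$ is \emph{increasing}, as are the events that the magnetization is positive or that a box has a plus crossing. However, censoring to an increasing set generally destroys attractiveness, and so the usual coupling methods no longer apply.

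Ding and Mossel \cite{DM} studied this question for the random walk on $\{0,1\}^n$. They proved that the walk censored to an increasing set of density $a$ has conductance at least of order $a/n$. Their proof uses the inequality of Goldreich et al.\ \cite{GGLRS} from monotonicity testing, by which a set with few violated edges is close to an increasing set. Fei and Ferreira Pinto \cite{FF} proved an $L^2$ form of this inequality, called the directed Poincar\'e inequality, and deduced that censoring multiplies the spectral gap of the walk by at least $1-\sqrt{1-a}$. Ding and Mossel also asked whether the mixing time is $O(n\log n)$ when $a$ is bounded below. The mixing time is the subject of recent work of Chen and Peres \cite{CP}, who apply the bound of \cite{FF} to coordinate sections of $A$. All these results concern independent spins. The problem of extending the theory to the Ising model was raised in \cite{DM}, together with the question of when the testing inequality holds for that model.

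The purpose of this paper is to carry out this extension, under no assumption other than rapid mixing of the uncensored chain. We work in continuous time. Let $\gamma$ and $\alpha$ be the spectral gap and the logarithmic Sobolev constant of a reversible attractive dynamics, and let $\mu_*$ be the smallest probability of a configuration. Let $\gamma_A$ and $t^A_{\rm mix}$ be the spectral gap and the mixing time of the dynamics censored to an increasing set $A$, and put $a=\mu(A)$. We show that
\begin{align}\label{intro:main}
\frac{1}{\gamma_A}\le \frac{C(a)}{\gamma}\qquad\textnormal{and}\qquad
t^A_{\rm mix}\le \frac{C(a)}{\alpha}\,\log\left(e+\log\frac1{\mu_*}\right),
\end{align}
where $C(a)$ depends on $a$ alone and is at most polynomial in $1/a$. Apart from this factor, the second estimate is the classical bound for the \emph{uncensored} chain \cite{DSC}. Hence every estimate of $\gamma$ or $\alpha$, at high, critical or low temperature, passes to the censored dynamics. We claim no improvement for the uniform measure on the hypercube.

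The route taken in \cite{DM,FF} cannot lead to \eqref{intro:main}, because the constant in the directed Poincar\'e inequality is not controlled by $\gamma$ (see Section \ref{sec:example}). We therefore do not approximate functions by increasing ones, and we leave the testing question aside. Let $X$ be the stationary uncensored process and let $\D_A$ be the Dirichlet form made of the transitions inside $A$. Our main step is the inequality
\begin{align}\label{intro:comparison}
\E\left[\big(F(X_t)-F(X_0)\big)^2\,;\ X_0\in A,\ X_t\in A\right]\le 20\,t\,\D_A(F,F),
\end{align}
valid for all $t\ge0$ and all $F:A\to\R$. On the left side the process may leave $A$ and come back any number of times, while the right side only sees moves inside $A$.

The reason for \eqref{intro:comparison} is the following. If we extend $F$ by zero, its gradient acquires a part on the boundary of $A$, which $\D_A$ does not control. For an attractive dynamics, gradients evolve under a symmetric semigroup with nonnegative entries. This is a discrete form of the representation of Helffer and Sj\"ostrand \cite{HS}. Since $A$ is increasing, all its boundary edges point into $A$, and the terms that involve two boundary edges add up to a sum of squares with the favourable sign. What remains is an expression in the expected occupation time of $A$, which is at most $t$. Given \eqref{intro:comparison}, we obtain the first bound in \eqref{intro:main} by taking $t$ of order $1/\gamma$, and the second by using a separate time-scale $t$ for each range of values of the density.

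The rest of the paper is arranged as follows. Section \ref{sec:setting} describes the dynamics and recalls the facts that we need about them. In Section \ref{sec:main} we state the main result and apply it to the Ising and random-cluster models. The proofs are in Section \ref{sec:proofs}, except for two lemmas that are left to the Appendix. Section \ref{sec:example} contains two small examples.

\section*{Notation}
For $r,s\in\R$ we write $r\wedge s$ for the minimum and $r^+$ for the positive part of $r$. Logarithms are natural unless a base is shown. The indicator of a set $B$ is $\ind_B$, and its cardinality is $|B|$. A real function $f$ on a partially ordered set is \emph{increasing} if $x\le y$ implies $f(x)\le f(y)$, and \emph{decreasing} if $-f$ is increasing. A set is called increasing or decreasing if its indicator is.

Throughout the paper $\mu$ is a strictly positive probability measure on a finite set $\Omega$. We put
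\[
\mu_*=\min_{x\in\Omega}\mu(x)\qquad\textnormal{and}\qquad \ell=e+\log(1/\mu_*).
\]
For $f,g:\Omega\to\R$ we write $\langle f\rangle=\sum_x\mu(x)f(x)$ and $\langle f,g\rangle=\langle fg\rangle$. The norm of $L^p(\mu)$ is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. For $f\ge0$ we set ${\rm Ent}(f)=\langle f\log f\rangle-\langle f\rangle\log\langle f\rangle$. A function defined on a subset of $\Omega$ is always extended by zero. The total variation distance is denoted by $\|\cdot\|_{\rm TV}$.

\section{Attractive dynamics and censoring}\label{sec:setting}

In this section we define the two processes that are compared in this paper. Let $V$ be a nonempty finite partially ordered set, whose elements we call sites. The state space $\Omega$ is the family of all decreasing subsets of $V$, ordered by inclusion. It is closed under unions and intersections. If no two sites are comparable then $\Omega$ is the cube $\{0,1\}^V$, and the reader may keep this case in mind. A general $V$ allows for hard constraints. We abbreviate $x\cup\{v\}$ to $x+v$.

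\begin{definition}
An edge is a pair $e=(e^-,e^+)$ of states such that $e^+=e^-+v$ for some $v\notin e^-$. The gradient of $f:\Omega\to\R$ is the function on edges given by $\nabla f(e)=f(e^+)-f(e^-)$.
\end{definition}
Any two comparable states are joined by a monotone path of edges. So $f$ is increasing if and only if $\nabla f\ge0$.

\subsection{The free dynamics}

Let $X$ be a continuous time Markov chain on $\Omega$ with jump rates $q(x,y)$. We call it the \emph{free} dynamics, and we make the following assumption.
\begin{assumption}\label{ass}
The rates satisfy the following conditions.
\begin{itemize}
\item[(A)] For $x\ne y$ we have $q(x,y)>0$ if and only if $x$ and $y$ are the endpoints of an edge.
\item[(B)] For each edge $e$ we have $\mu(e^-)q(e^-,e^+)=\mu(e^+)q(e^+,e^-)$. This number is denoted by $c(e)$.
\item[(C)] If $(x,x+v)$ and $(y,y+v)$ are edges and $x\subset y$, then
\[
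q(x,x+v)\le q(y,y+v)\qquad\textnormal{and}\qquad q(x+v,x)\ge q(y+v,y).
\]
\end{itemize}
\end{assumption}
Part (B) is reversibility and part (C) is attractiveness. If $\mu(x\cup y)\mu(x\cap y)\ge\mu(x)\mu(y)$ for all $x,y\in\Omega$, then the assumption holds for the heat-bath rates $q(x,y)=\mu(y)/(\mu(x)+\mu(y))$, and also for the Metropolis rates.

We write $Hf(x)=\sum_{y\neq x}q(x,y)(f(x)-f(y))$, so that the semigroup of $X$ is $P_t=e^{-tH}$. The Dirichlet form is
\[
\D(f,g)=\langle f,Hg\rangle=\sum_e c(e)\nabla f(e)\nabla g(e).
\]
The spectral gap $\gamma$ and the logarithmic Sobolev constant $\alpha$ are the largest numbers for which
\[
\gamma\left(\langle f^2\rangle-\langle f\rangle^2\right)\le\D(f,f)\qquad\textnormal{and}\qquad
\alpha\,{\rm Ent}(f^2)\le\D(f,f)
\]
hold for all $f$. We will use two standard facts (see Lemma 3.1 and Theorem 3.5 in \cite{DSC}), namely that $2\alpha\le\gamma$ and that
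\begin{align}\label{hyper}
\|P_tf\|_2\le\|f\|_p\quad\textnormal{ for } p=1+e^{-4\alpha t}.
\end{align}
They enter through the next proposition.

\begin{proposition}\label{prop:hyper}
The free dynamics has the following properties.
\begin{itemize}
\item[(A)] If $F$ vanishes outside a set $B$, then $\langle F,P_tF\rangle\le\mu(B)^{\tanh(\alpha t)}\langle F^2\rangle$ for all $t>0$.
\item[(B)] If $w:\Omega\to[0,1]$ and $s\ge s_1:=(\log\ell)/(4\alpha)$, then $P_sw\ge\langle w\rangle-e^{1-2\alpha(s-s_1)}$ on $\Omega$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $p=1+e^{-2\alpha t}$. By \eqref{hyper} and H\"older's inequality,
$\langle F,P_tF\rangle=\|P_{t/2}F\|^2\le\|F\|_p^2\le\mu(B)^{2/p-1}\langle F^2\rangle$. Since $2/p-1=\tanh(\alpha t)$, this proves part (A).

Now fix $x\in\Omega$, and let $g=\ind_{\{x\}}/\mu(x)$ and $p=1+1/\ell$. Then $\|P_{s_1}g\|\le\|g\|_p=\mu(x)^{1/p-1}\le e$. Hence $|P_sw(x)-\langle w\rangle|=|\langle P_sg-1,w\rangle|\le e^{1-\gamma(s-s_1)}$, and part (B) follows.
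\end{proof}

\subsection{The censored dynamics}

Fix an increasing set $A\subset\Omega$ with at least two elements, and put
\[
a=\mu(A)\qquad\textnormal{and}\qquad\chi=\ind_A.
\]
An edge is \emph{inner} if both its endpoints are in $A$, and it is a \emph{boundary} edge if exactly one of them is. Since $A$ is increasing, every boundary edge has $e^+\in A$ and $e^-\notin A$.

The censored dynamics only jumps along inner edges, with the rates $q$. Its semigroup is $P^A_t=e^{-tH_A}$, where
\[
H_Af(x)=\chi(x)\sum_{y\in A,\,y\ne x}q(x,y)(f(x)-f(y)).
\]
The corresponding Dirichlet form is
\[
\D_A(f,g)=\langle H_Af,g\rangle=\sum_{e\textnormal{ inner}}c(e)\nabla f(e)\nabla g(e),
\]
and we write $\D_A(f)=\D_A(f,f)$. On $A$ this chain is irreducible, because each state is joined to the largest one by inner edges, and it is reversible for $\mu_A=\mu(\cdot\,|A)$. Its spectral gap and mixing time are
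\begin{align*}
\gamma_A&=\min\left\{\D_A(F)\ :\ F:A\to\R,\ \langle F\rangle=0,\ \langle F^2\rangle=1\right\},\\
t^A_{\rm mix}&=\inf\Big\{t\ge0\ :\ \max_{x\in A}\|P^A_t(x,\cdot)-\mu_A\|_{\rm TV}\le1/4\Big\}.
\end{align*}

\section{The Main Result}\label{sec:main}

We can now state our main result. It is proved in Section \ref{sec:proofmain}.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds, and let $A$ be an increasing set with $|A|\ge2$ and $\mu(A)=a$.
\begin{itemize}
\item[(A)] The spectral gap of the censored dynamics satisfies
\begin{align}\label{main:gap}
\gamma_A\ge\frac{a}{44\log(4/a)}\,\gamma.
\end{align}
\item[(B)] There is a universal constant $C$ such that
\begin{align}\label{main:mix}
t^A_{\rm mix}\le C\,\frac{\log(4/a)}{a^3}\cdot\frac{\log\ell}{\alpha}.
\end{align}
\end{itemize}
\end{theorem}

\begin{remark}
The theorem also holds for decreasing sets. To see this, reverse the order of $V$ and replace each state by its complement.
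\end{remark}

\begin{remark}
The factor $a$ in \eqref{main:gap} is necessary, and so is part (C) of Assumption \ref{ass} (see Section \ref{sec:example}). We do not know whether the factor $\log(4/a)$ is needed. It is not needed for the uniform measure on the hypercube \cite{FF}. We make no claim that the power of $a$ in \eqref{main:mix} is optimal.
\end{remark}

Note that Theorem \ref{thm:main} only involves the free dynamics of $\mu$ itself. Nothing is assumed about the systems obtained by fixing some of the spins. Since $t^A_{\rm mix}\le\gamma_A^{-1}\log(4/\mu_*)$ (see Chapter 20 in \cite{LP}), part (A) already shows that the censored chain mixes in polynomial time whenever $1/\gamma$, $1/a$ and $\log(1/\mu_*)$ are polynomial in the number of sites.

\subsection{The Ising model}

Let $V$ be a set of $n$ mutually incomparable sites, and identify $\Omega$ with $\{-1,1\}^V$. The ferromagnetic Ising measure is
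\[
\mu(\sigma)\propto\exp\Big(\sum_{\{u,v\}}J_{uv}\sigma_u\sigma_v+\sum_vh_v\sigma_v\Big),\qquad J_{uv}\ge0,\ h_v\in\R.
\]
Its heat-bath dynamics satisfies Assumption \ref{ass}, and one unit of time corresponds to $n$ updates on average. So \eqref{main:gap} holds for all couplings and all fields. Conductance is at least half the spectral gap, and hence this is the extension to the Ising model sought in \cite{DM}.

Suppose now that $J_{uv}=\beta$ on the edges of a graph of maximum degree $\Delta$, that all other couplings and the fields vanish, and that $a$ is bounded below. Then $\log\ell=O(\log n)$. The constant $\alpha$ is bounded below uniformly in $n$ if $(\Delta-1)\tanh\beta<1$ \cite{CLV}, and for boxes of $\mathbb{Z}^d$ at every $\beta$ below the critical value \cite{BD}. In both cases \eqref{main:mix} shows that the censored dynamics mixes in $O(n\log n)$ updates. For boxes of $\mathbb{Z}^2$ the relaxation time is polynomial at the critical point \cite{LS}, and also at low temperature with plus boundary conditions \cite{GG}. By \eqref{main:gap} the censored dynamics then mixes in polynomial time, for every increasing set whose probability is at least inverse polynomial.

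\subsection{Other attractive systems}

The single-bond heat-bath dynamics of the random-cluster model with cluster weight at least $1$ satisfies Assumption \ref{ass}, the sites being the bonds of the graph. Take cluster weight $2$ and a connected graph with $n$ vertices and $m$ bonds. Feng, Guo and Zhang \cite{FGZ} showed that for every bond parameter, this chain is within distance $\epsilon$ of equilibrium after $\lceil 2nm\log(2m/\epsilon)\rceil$ updates. Letting $\epsilon\to0$ gives $\gamma\ge1/(4n)$. Therefore the dynamics censored to any increasing or decreasing event of probability $a$ has relaxation time at most $176\,n\,a^{-1}\log(4/a)$, on every graph and at every temperature.

Nontrivial orders on $V$ give further examples. If $V$ is a product of two chains and all rates equal $1$, we get the simple exclusion process on a segment. A product of three chains gives the local dynamics on lozenge tilings of a hexagon. If $V$ has height two, we get the hard-core model on a bipartite graph.

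\section{Proofs}\label{sec:proofs}

The proof of Theorem \ref{thm:main} has three ingredients. In Section \ref{sec:edge} we construct the semigroup that describes the evolution of gradients. In Section \ref{sec:comparison} we use it to prove \eqref{intro:comparison}. This inequality controls a function on $A$ only at those states from which the free dynamics is likely to be in $A$ at time $t$. These states form an increasing set, and in Section \ref{sec:weights} we show that the censored dynamics cannot avoid such a set. The three ingredients are combined in Section \ref{sec:proofmain}. Assumption \ref{ass} is in force throughout.

\subsection{A semigroup on the edges}\label{sec:edge}

We equip the real functions on edges with the inner product $(\theta,\eta)=\sum_ec(e)\theta(e)\eta(e)$. The adjoint of $\nabla$ is
\[
\nabla^*\theta(x)=\frac1{\mu(x)}\Big(\sum_{e:\,e^+=x}c(e)\theta(e)-\sum_{e:\,e^-=x}c(e)\theta(e)\Big),
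\]
and $H=\nabla^*\nabla$. We write $\ind_e$ for the indicator of the edge $e$. The next result is a discrete analogue of the positivity used for continuous ferromagnets in \cite{HS}.

\begin{proposition}\label{prop:edge}
There is a self-adjoint operator $M$ on edge functions such that for all $t\ge0$
\begin{itemize}
\item[(A)] $\nabla P_t=e^{-tM}\nabla$, and
\item[(B)] $(\ind_e,e^{-tM}\ind_{e'})\ge0$ for all edges $e$ and $e'$.
\end{itemize}
In particular $P_t$ maps increasing functions to increasing functions.
\end{proposition}
\begin{proof}
For two distinct edges with a common endpoint $y$, let $k(e,e')=c(e)c(e')/\mu(y)$. A \emph{square} is a set $S$ of four distinct states of the form $x$, $x+u$, $x+v$ and $z=x+u+v$. For each square we fix the order of $u$ and $v$, and name its edges
\[
e_1=(x,x+u),\quad e_2=(x+u,z),\quad e_3=(x,x+v),\quad e_4=(x+v,z).
\]
Part (C) of Assumption \ref{ass} gives
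\begin{align*}
k(e_1,e_3)&=c(e_1)\,q(x,x+v)\le c(e_1)\,q(x+u,z)=k(e_1,e_2),\\
k(e_2,e_4)&=c(e_2)\,q(z,x+v)\le c(e_2)\,q(x+u,x)=k(e_1,e_2).
\end{align*}
The same inequalities hold with $u$ and $v$ exchanged. Hence
\begin{align}\label{squareweight}
m(S):=\max\{k(e_1,e_3),k(e_2,e_4)\}\le\min\{k(e_1,e_2),k(e_3,e_4)\}.
\end{align}
Let $d\theta(S)=\theta(e_1)+\theta(e_2)-\theta(e_3)-\theta(e_4)$, and define the self-adjoint operator $M$ by
\begin{align}\label{defM}
(\theta,M\eta)=\langle\nabla^*\theta,\nabla^*\eta\rangle+\sum_Sm(S)\,d\theta(S)\,d\eta(S).
\end{align}
Since $d\nabla f=0$, we have $M\nabla=\nabla\nabla^*\nabla=\nabla H$. This proves part (A).

For part (B) it is enough to show that $(\ind_e,M\ind_{e'})\le0$ for $e\ne e'$, because the exponential of a matrix with nonnegative off-diagonal entries is nonnegative. Two distinct edges lie in at most one common square, since its smallest and largest states must be the intersection and the union of their endpoints. There are three cases.

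Suppose that $e$ and $e'$ have the same lower endpoint or the same upper endpoint. As $\Omega$ is closed under unions and intersections, they lie in a square $S$, where they form the pair $\{e_1,e_3\}$ or $\{e_2,e_4\}$. Then \eqref{defM} gives $k(e,e')-m(S)\le0$.

Suppose next that the upper endpoint of one edge is the lower endpoint of the other. The first term in \eqref{defM} is $-k(e,e')$. The second term is $m(S)$ if the edges form the pair $\{e_1,e_2\}$ or $\{e_3,e_4\}$ of a square $S$, and it is $0$ otherwise. The sum is nonpositive by \eqref{squareweight}.

Finally, if the edges have no common endpoint, the first term is $0$. The second is $-m(S)$ if they are opposite sides of a square $S$, and $0$ otherwise.
\end{proof}

\subsection{The comparison inequality}\label{sec:comparison}

Let $X$ be the free dynamics started from $\mu$. For $F:A\to\R$ define
\begin{align}\label{defQ}
Q_t(F)=\frac12\,\E\left[\big(F(X_t)-F(X_0)\big)^2\chi(X_0)\chi(X_t)\right]=\langle F^2,P_t\chi\rangle-\langle F,P_tF\rangle,
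\end{align}
where the second equality follows from reversibility. The first expression shows that $\sqrt{Q_t}$ is a seminorm, and the second shows that $Q_t(F)\le\langle F^2\rangle$.

\begin{proposition}\label{prop:comparison}
For all $F:A\to\R$ and $t\ge0$ we have $Q_t(F)\le10\,t\,\D_A(F)$.
\end{proposition}
\begin{proof}
We can assume that $t>0$. Let $R=\int_0^tP_s\,ds$ and $K=\int_0^te^{-sM}ds$. The operator $K$ is self-adjoint and positive definite. By Proposition \ref{prop:edge} it has nonnegative entries and $\nabla R=K\nabla$. Since $I-P_t=HR$, we have $\langle f,(I-P_t)g\rangle=(\nabla f,K\nabla g)$ for all $f$ and $g$. Using $\langle F,F\rangle=\langle F^2,\chi\rangle$ in \eqref{defQ}, we get
\begin{align}\label{Qedge}
Q_t(F)=(\nabla F,K\nabla F)-(\nabla(F^2),K\nabla\chi).
\end{align}

We first remove the boundary edges from this expression. Let $\partial$ be the indicator of the set of boundary edges and let $\zeta(e)=F(e^+)$. Since $A$ is increasing,
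\[
\nabla\chi=\partial,\qquad\nabla F=\theta+\zeta\partial\qquad\textnormal{and}\qquad\nabla(F^2)=\eta+\zeta^2\partial,
\]
where $\theta$ and $\eta$ are the restrictions of $\nabla F$ and $\nabla(F^2)$ to the inner edges. Hence
\begin{align*}
(\nabla F,K\nabla F)&=2(\theta,K\nabla F)-(\theta,K\theta)+(\zeta\partial,K(\zeta\partial)),\\
(\nabla(F^2),K\nabla\chi)&=(\eta,K\nabla\chi)+(\zeta^2\partial,K\partial).
\end{align*}
Here $(\theta,K\theta)\ge0$. Moreover, by the symmetry of $K$,
\[
(\zeta^2\partial,K\partial)-(\zeta\partial,K(\zeta\partial))=\frac12\sum_{e,e'}\partial(e)\,\partial(e')\,(\ind_e,K\ind_{e'})\,\big(\zeta(e)-\zeta(e')\big)^2\ge0.
\]
Therefore \eqref{Qedge} yields
\begin{align}\label{Qinner}
Q_t(F)\le2\,\D_A(F,RF)-\D_A(F^2,W),\qquad\textnormal{where } W=R\chi.
\end{align}

The number $W(x)$ is the expected occupation time of $A$ during $[0,t]$ for the free dynamics started at $x$. In particular $0\le W\le t$. On each edge we have the identity
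\[
\nabla(F^2)\,\nabla W=2\,\nabla F\,\nabla(FW)-(\nabla F)^2\big(W(e^+)+W(e^-)\big).
\]
Substituting it in \eqref{Qinner} gives
\begin{align}\label{Qremainder}
Q_t(F)\le2\,\D_A(F,RF-FW)+2t\,\D_A(F)\le2\,\|H_AF\|\,\|\chi\,(RF-FW)\|+2t\,\D_A(F).
\end{align}
For $x\in A$,
\[
(RF-FW)(x)=\int_0^t\E\left[\big(F(X_s)-F(X_0)\big)\chi(X_s)\,\middle|\,X_0=x\right]ds.
\]
So the inequalities of Minkowski and Jensen give $\|\chi\,(RF-FW)\|\le\int_0^t\sqrt{2Q_s(F)}\,ds$. Let $Q^*=\sup_{s\le t}Q_s(F)$. Applying \eqref{Qremainder} at every time $s\le t$, we obtain
\[
Q^*\le2t\,\|H_AF\|\sqrt{2Q^*}+2t\,\D_A(F)\le\frac{Q^*}2+4t^2\|H_AF\|^2+2t\,\D_A(F),
\]
and hence
\begin{align}\label{Qsmooth}
Q_t(F)\le8t^2\|H_AF\|^2+4t\,\D_A(F).
\end{align}

It remains to remove the term $\|H_AF\|^2$. The operator $H_A$ is self-adjoint on the functions that vanish outside $A$. Write $F=F_1+F_2$, where $F_1$ is the projection of $F$ on its eigenspaces with eigenvalue at most $1/(3t)$. Then $\D_A(F)=\D_A(F_1)+\D_A(F_2)$. From \eqref{Qsmooth} we get $Q_t(F_1)\le\frac{20}3t\,\D_A(F_1)$, while $Q_t(F_2)\le\langle F_2^2\rangle\le3t\,\D_A(F_2)$. By the triangle and Cauchy--Schwarz inequalities,
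\[
Q_t(F)\le\left(\sqrt{Q_t(F_1)}+\sqrt{Q_t(F_2)}\right)^2\le\left(\frac{20}3+3\right)t\,\D_A(F).
\]
This proves the proposition.
\end{proof}

\subsection{Increasing weights}\label{sec:weights}

By \eqref{defQ}, Proposition \ref{prop:comparison} can be written as
\begin{align}\label{weighted}
\langle F^2,P_t\chi\rangle\le\langle F,P_tF\rangle+10\,t\,\D_A(F).
\end{align}
The weight $P_t\chi$ is increasing and has mean $a$, but it can be very small on parts of $A$. The two lemmas of this section deal with this. The first one applies the classical ground state substitution to the free dynamics killed at rate $\gamma w$.

\begin{lemma}\label{lem:hardy}
Let $w:\Omega\to[0,1]$ be increasing with $\langle w\rangle=a$. Then for all $F:A\to\R$,
\[
\frac a2\,\langle F^2\rangle\le\frac1\gamma\,\D_A(F)+\langle F^2,w\rangle.
\]
\end{lemma}
\begin{proof}
By the Perron--Frobenius theorem, the smallest eigenvalue $\Lambda$ of $H+\gamma w$ is simple and has a strictly positive eigenfunction $\phi$. The class of nonnegative decreasing functions is preserved by $P_t$ and by multiplication with $e^{-t\gamma w}$. By the Lie product formula it is preserved by $e^{-t(H+\gamma w)}$. As $t\to\infty$, the function $e^{\Lambda t}e^{-t(H+\gamma w)}1$ converges to a positive multiple of $\phi$. Hence $\phi$ is decreasing.

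We claim that $\Lambda\ge a\gamma/2$. Let $\delta=1-a/2$. By convexity, and since $1+\delta\ge2\delta$,
\[
\left\langle\frac1{\delta+w}\right\rangle\le\frac{1-a}\delta+\frac a{1+\delta}\le1.
\]
So the Cauchy--Schwarz inequality gives $\langle\phi\rangle^2\le\langle(\delta+w)\phi^2\rangle$. The claim follows, because
\[
\Lambda\langle\phi^2\rangle=\D(\phi,\phi)+\gamma\langle w\phi^2\rangle\ge\gamma\left(\langle\phi^2\rangle-\langle\phi\rangle^2+\langle w\phi^2\rangle\right)\ge\gamma(1-\delta)\langle\phi^2\rangle.
\]

Now we test the eigenvalue equation against $F^2/\phi$ and get
\[
\Lambda\langle F^2\rangle=\D(F^2/\phi,\phi)+\gamma\langle F^2,w\rangle.
\]
On a boundary edge we have $\nabla(F^2/\phi)\ge0$ and $\nabla\phi\le0$. On an inner edge,
\[
\nabla(F^2/\phi)\,\nabla\phi=(\nabla F)^2-\phi(e^+)\phi(e^-)\big(\nabla(F/\phi)\big)^2\le(\nabla F)^2.
\]
The other edges contribute nothing. Therefore $\D(F^2/\phi,\phi)\le\D_A(F)$, which proves the lemma.
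\end{proof}

\begin{lemma}\label{lem:dom}
If $w$ is increasing, then $P^A_sw(x)\ge P_sw(x)$ for all $x\in A$ and $s\ge0$.
\end{lemma}
\begin{proof}
Every rejected move goes down. So $(H-H_A)g\ge0$ on $A$ for each increasing $g$. For $0\le r\le s$ the function $P_{s-r}w$ is increasing, and $P^A_r(x,\cdot)$ is supported on $A$. Hence
\[
\frac d{dr}P^A_rP_{s-r}w(x)=P^A_r(H-H_A)P_{s-r}w(x)\ge0,
\]
and integrating over $r$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

We are now ready to prove the main result. In part (B) we truncate the density at a sequence of levels. This device is familiar from the theory of Sobolev inequalities and spectral profiles \cite{BCLS,GMT}.

\medskip
\begin{proof}
Let $b=\log(4/a)$, and note that $\log4\le b\le2/a$.

We begin with part (A). Choose $F:A\to\R$ with $\langle F\rangle=0$, $\langle F^2\rangle=1$ and $\D_A(F)=\gamma_A$. Its extension by zero has mean zero on $\Omega$, and so $\langle F,P_tF\rangle\le e^{-\gamma t}$. Lemma \ref{lem:hardy} with $w=P_t\chi$, followed by \eqref{weighted}, gives
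\[
\frac a2\le\frac{\gamma_A}\gamma+e^{-\gamma t}+10\,t\,\gamma_A.
\]
Taking $t=b/\gamma$ we get $a/4\le(1+10b)\gamma_A/\gamma\le11\,b\,\gamma_A/\gamma$, which is \eqref{main:gap}.

We turn to part (B). Fix $x\in A$ and let $\rho_s(y)=P^A_s(x,y)/\mu(y)$. This function vanishes outside $A$, and it satisfies $\langle\rho_s\rangle=1$ and $\rho_s\le e^\ell$. Define
\[
N=\lceil\log_2\ell\rceil,\qquad k_j=12\cdot2^jb,\qquad t_j=\frac{2^{-j}}\alpha\qquad\textnormal{and}\qquad T=\frac{128\,Nk_0}{a^2\alpha}.
\]
Then $\log\ell\le N\le3\log\ell$ and $k_N\ge\ell$. Our first goal is to find a time $s\in[T,2T]$ at which
\begin{align}\label{warm}
\left\langle\rho_s\ind_{\{\rho_s\le e^{k_0}\}}\right\rangle\ge\frac a8.
\end{align}

Let
\[
w=1\wedge\Big(a^{-1}\min_{0\le j<N}P_{t_j}\chi\Big).
\]
This function is increasing, and $\langle w\rangle\ge a/2$ by Lemma \ref{lem:maximal}. We have $2\alpha(T-s_1)\ge3b\ge1+\log(8/a)$, where $s_1$ is as in Proposition \ref{prop:hyper}. So Lemma \ref{lem:dom} and part (B) of that proposition give
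\begin{align}\label{totalweight}
\langle\rho_s,w\rangle=P^A_sw(x)\ge P_sw(x)\ge\frac{3a}8\qquad\textnormal{for all } s\ge T.
\end{align}

Next we bound the part of $\langle\rho_s,w\rangle$ that comes from large values of $\rho_s$. For $0\le j<N$ let $F_{j,s}=\psi_j(\rho_s)$, where
\begin{align}\label{defpsi}
\psi_j(r)=\left(\big(\sqrt r\wedge e^{k_j}\big)-e^{k_j/4}\right)^+.
\end{align}
By Markov's inequality the support of $F_{j,s}$ has measure at most $e^{-k_j/2}$. Since $\tanh(\alpha t_j)\ge2^{-j-1}$, part (A) of Proposition \ref{prop:hyper} gives
\[
\langle F_{j,s},P_{t_j}F_{j,s}\rangle\le e^{-k_0/4}\langle F_{j,s}^2\rangle=\frac{a^3}{64}\langle F_{j,s}^2\rangle.
\]
As $aw\le P_{t_j}\chi$, it follows from \eqref{weighted} that
\[
a\,\langle F_{j,s}^2,w\rangle\le\frac{a^3}{64}\langle F_{j,s}^2\rangle+10\,t_j\,\D_A(F_{j,s}).
\]
We sum over $j$ and use part (A) of Lemma \ref{lem:truncation}. Since $\rho_s\le e^{k_N}$, this yields
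\[
\frac a4\left\langle\rho_s\ind_{\{\rho_s>e^{k_0}\}},w\right\rangle\le\frac{a^3}{32}+10\sum_{j<N}t_j\,\D_A(F_{j,s}).
\]
By part (B) of Lemma \ref{lem:truncation}, the integral of the last term over $s\ge0$ is at most
\[
\frac{15}4\sum_{j<N}t_jk_j\le\frac{4Nk_0}\alpha=\frac{a^2T}{32}.
\]
So this term is at most $a^2/32$ at some time $s\in[T,2T]$, and at that time $\langle\rho_s\ind_{\{\rho_s>e^{k_0}\}},w\rangle\le a/4$. Together with \eqref{totalweight} and $w\le1$, this proves \eqref{warm}.

Now let $g=\rho_s\ind_{\{\rho_s\le e^{k_0}\}}$ and $r=3T-s\ge T$. By reversibility $\rho_{3T}=P^A_r\rho_s\ge P^A_rg$. Since $\|g\|^2\le e^{k_0}$, we have
\[
\left\|P^A_rg-a^{-1}\langle g\rangle\chi\right\|_1\le\left\|P^A_rg-a^{-1}\langle g\rangle\chi\right\|_2\le e^{6b-\gamma_AT}.
\]
Part (A) and $\gamma\ge2\alpha$ show that $\gamma_AT\ge1536/(22a)\ge9b$. So the right side is at most $e^{-3b}\le a/32$. Moreover $a^{-1}\langle g\rangle\ge1/8$ by \eqref{warm}, and therefore
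\[
\left\langle\left(\chi/8-\rho_{3T}\right)^+\right\rangle\le\frac a{32}.
\]
This holds for every initial state in $A$. If $\rho'$ is the density for a second initial state $x'\in A$, it follows that $\langle\rho_{3T}\wedge\rho'_{3T}\rangle\ge a/8-2a/32$. In other words,
\[
\|P^A_{3T}(x,\cdot)-P^A_{3T}(x',\cdot)\|_{\rm TV}\le1-\frac a{16}.
\]
The maximum of the left side over $x$ and $x'$ is submultiplicative in time, and it dominates the distance to $\mu_A$ (see Chapter 4 in \cite{LP}). Hence $t^A_{\rm mix}\le3T\lceil16(\log4)/a\rceil\le72\,T/a$. Substituting the value of $T$ gives \eqref{main:mix} and completes the proof.
\end{proof}

\section{Two Illustrative Examples}\label{sec:example}

Our first example shows that neither the factor $a$ in \eqref{main:gap} nor attractiveness can be dropped. Let $V=\{1,2\}$ be unordered. For $r,\kappa>0$ consider the heat-bath dynamics of the measure $\mu$ whose weights are listed in Table \ref{table:two}.
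\begin{table}[ht]
\caption{A system with two sites}\label{table:two}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
State & $\emptyset$ & $\{1\}$ & $\{2\}$ & $\{1,2\}$\\ \hline
Weight & $1$ & $r$ & $r$ & $\kappa r^2$\\ \hline
\end{tabular}
\end{table}

Let $A$ consist of the three nonempty states. The function that equals $1$ at $\{1\}$, $-1$ at $\{2\}$ and $0$ elsewhere is an eigenfunction of $H_A$ with eigenvalue $\kappa r/(1+\kappa r)$. If $\kappa=1$ the sites are independent, so that $\gamma=1$ and $a=1-(1+r)^{-2}$. Then
\[
\gamma_A\le\frac r{1+r}=\left(1-\sqrt{1-a}\right)\gamma\le a\gamma.
\]
Thus for every $a\in(0,1)$, the bound \eqref{main:gap} is sharp up to the factor $44\log(4/a)$. If instead $r=1$ and $\kappa\to0$, then the dynamics is not attractive. The generator converges to that of a chain with a single recurrent class, and so $\gamma$ stays bounded away from $0$. Moreover $a\to2/3$, but $\gamma_A\to0$.

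Our second example explains why we did not use a directed Poincar\'e inequality. Such an inequality with constant $\lambda$ would say that for all $f$,
\begin{align}\label{directed}
\lambda\min_{g\textnormal{ increasing}}\|f-g\|^2\le\sum_ec(e)\left((-\nabla f(e))^+\right)^2.
\end{align}
Consider the heat-bath dynamics on $\{0,1\}^3$ for the measure
\[
\mu(x_0,x_1,x_2)\propto\exp\Big(J\big[x_0+3x_0(x_1+x_2)-|x_1-x_2|\big]\Big),\qquad J>0,
\]
which is a ferromagnetic Ising model with external fields. In the limit $J\to\infty$, an update of $x_0$ sets it to $1$, and once $x_0=1$ the same is true of $x_1$ and $x_2$. The limiting chain has a single recurrent class, so $\gamma$ stays bounded away from $0$. By Theorem \ref{thm:main} the same holds for $\gamma_A$, for every increasing set $A$, because $\mu(1,1,1)\to1$.

Now let $f=0$ at the states $(0,1,0)$, $(0,0,1)$ and $(0,1,1)$, and let $f=1$ elsewhere. Only two edges have $\nabla f<0$, and each has $c(e)\le e^{-J}\mu(0,0,0)$. On the other hand $\mu(0,0,0)=\mu(0,1,1)$, and so $\|f-g\|^2\ge\mu(0,0,0)/2$ for every increasing $g$. Therefore \eqref{directed} forces $\lambda\le4e^{-J}$. In this family censoring is harmless, although the directed Poincar\'e constant tends to $0$.

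\appendix
\section{Appendix.}

We prove the two lemmas used in Section \ref{sec:proofmain}. The first is a maximal inequality, and its proof uses the martingale representation of a reversible semigroup due to Rota \cite{Rota}.

\begin{lemma}\label{lem:maximal}
For any times $t_0>t_1>\dots>t_{N-1}>0$ we have
\[
\Big\langle a\wedge\min_{0\le j<N}P_{t_j}\chi\Big\rangle\ge\frac{a^2}2.
\]
\end{lemma}
\begin{proof}
Let $X$ be the free dynamics started from $\mu$, and let $\mathcal{G}_j=\sigma(X_r:r\ge t_j/2)$. These $\sigma$-fields increase with $j$. By reversibility and the Markov property,
\[
Y_j:=\P(X_0\in A\,|\,\mathcal{G}_j)=P_{t_j/2}\chi(X_{t_j/2})\qquad\textnormal{and}\qquad\E(Y_j\,|\,X_0)=P_{t_j}\chi(X_0).
\]
Let $Y=\min_jY_j$ and fix $\delta\in(0,a)$. Let $B_j\in\mathcal{G}_j$ be the event that $j$ is the first index with $Y_j\le\delta$. Then
\[
\P(X_0\in A,\ Y\le\delta)=\sum_j\E\left(Y_j\ind_{B_j}\right)\le\delta,
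\]
and so $\P(Y>\delta)\ge a-\delta$. Integrating over $\delta$ gives $\E(a\wedge Y)\ge a^2/2$. The lemma follows, because $a\wedge\min_jP_{t_j}\chi(X_0)\ge\E(a\wedge Y\,|\,X_0)$.
\end{proof}

\begin{lemma}\label{lem:truncation}
Let $k_j=2^jk_0$ with $k_0\ge3$, and let $\psi_j$ be given by \eqref{defpsi}.
\begin{itemize}
\item[(A)] We have $\psi_j(r)^2\ge r/4$ for $e^{k_j}<r\le e^{k_{j+1}}$, and $\sum_j\psi_j(r)^2\le2r$ for all $r\ge0$.
\item[(B)] If $x\in A$ and $\rho_s(y)=P^A_s(x,y)/\mu(y)$, then
\[
\int_0^\infty\D_A(\psi_j(\rho_s))\,ds\le\frac{3k_j}8.
\]
\end{itemize}
\end{lemma}
\begin{proof}
If $e^{k_j}<r\le e^{2k_j}$, then $\psi_j(r)=\sqrt r-e^{k_j/4}\ge(1-e^{-k_j/4})\sqrt r\ge\sqrt r/2$. In general $\psi_j(r)$ is the length of the intersection of $(0,\sqrt r)$ with the interval $(e^{k_j/4},e^{k_j})$, and no point lies in more than two of these intervals. Hence $\psi_j(r)\le\sqrt r$ and $\sum_j\psi_j(r)\le2\sqrt r$. This proves part (A).

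Define $\Phi\in C^1[0,\infty)$ by $\Phi(0)=0$ and $\Phi'(r)=\int_0^r\psi_j'(u)^2du$. The integrand equals $1/(4u)$ on $(e^{k_j/2},e^{2k_j})$ and vanishes almost everywhere else. So $0\le\Phi(r)\le3k_jr/8$. By the Cauchy--Schwarz inequality,
\[
\big(\psi_j(r)-\psi_j(r')\big)^2\le(r-r')\big(\Phi'(r)-\Phi'(r')\big)\qquad\textnormal{for all } r,r'\ge0.
\]
Since $\frac d{ds}\rho_s=-H_A\rho_s$, we get
\[
\D_A(\psi_j(\rho_s))\le\D_A(\rho_s,\Phi'(\rho_s))=-\frac d{ds}\langle\Phi(\rho_s)\rangle.
\]
The integral of the right side is at most $\langle\Phi(\rho_0)\rangle\le3k_j/8$, which proves part (B).
\end{proof}

\end{document}
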